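\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ze}{\mathbb{Z}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bignorm}[1]{\bigl\|#1\bigr\|}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\renewcommand{\labelenumi}{{\rm(\arabic{enumi})}}

\title{On a uniform continuum limit of discrete Schr\"odinger operators with arbitrary nonnegative potentials}
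\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every Schr\"odinger operator with a nonnegative locally integrable potential is shown to be a norm resolvent limit of discrete Schr\"odinger operators on the square lattice. The error is $O(h)$ in the mesh size, with a constant independent of the potential, and this order is optimal in dimensions three and higher. Dirichlet conditions on arbitrary open sets are allowed, and the order persists under Coulomb perturbations. We also give a necessary and sufficient condition for the convergence of the usual discretization by point values.
\end{abstract}

\section{Introduction}

Let $d\geq1$, $\cH=L^2(\re^d)$ and $H_0=-\triangle$. Our subject is the approximation of
\[
H=H_0+V(x)
\]
by operators on the lattice $h\ze^d$, $0<h\leq 1/2$. These act on $\cH_h=\ell^2(h\ze^d)$, normed by $\norm{v}^2=h^d\sum_z|v(z)|^2$, and have the form
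\[
H_h=H_{0,h}+V_h(z),\qquad H_{0,h}=\sum_{j=1}^dD_j^*D_j,\qquad D_jv(z)=\frac{v(z+he_j)-v(z)}{h},
\]
where $e_1,\dots,e_d$ are the coordinate vectors. We impose no continuity or growth condition on $V$, and we allow a boundary.

\begin{ass}\label{ass-V}
$\Omega\subset\re^d$ is a nonempty open set, and $0\leq V\in L^1_\loc(\Omega)$.
\end{ass}

The operator $H$ is defined by the closure of the form $\int(|\nabla u|^2+V|u|^2)$ on $C_0^\infty(\Omega)$, and its resolvents are extended by zero to $\cH$. The main case is $\Omega=\re^d$. Potentials bounded from below are included by adding a constant.

To compare $\cH_h$ with $\cH$ we use the operators of Nakamura and Tadano \cite{NT},
\[
P_hu(z)=h^{-d}\int\overline{\varphi((x-z)/h)}\,u(x)\,dx,\qquad z\in h\ze^d,
\]
under their hypothesis on $\hat\varphi(\xi)=\int e^{-2\pi ix\cdot\xi}\varphi(x)\,dx$.

\begin{ass}\label{ass-phi}
$\varphi\in\mathcal S(\re^d)$, $\sum_{n\in\ze^d}|\hat\varphi(\xi+n)|^2\equiv1$, and $\supp\hat\varphi\subset(-1,1)^d$.
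\end{ass}

Then $P_h^*:\cH_h\to\cH$ is an isometry. A second isometry $J_h$ is given by $J_hv=v(z)$ on the cell $Q_z=z+[-h/2,h/2)^d$. Its adjoint $J_h^*$ takes cell averages. We apply $J_h$ and $J_h^*$ also to functions that are not square integrable.

The lattice potential is built from the \emph{landscape function}
\[
w=(H+1)^{-1}1:=\lim_{r\to\infty}(H+1)^{-1}1_{\{|x|<r\}},\qquad 0\leq w\leq1.
\]
Let $\jap x=(1+|x|^2)^{1/2}$, let $\rho(x)=c_de^{-\jap x}$ with $\int\rho=1$, and let $\rho_h=h^{-d}\rho(\cdot/h)$. We define
\begin{equation}\label{eq-Vh}
w_h=J_h^*\bigl((1-h)\rho_h*w+h\bigr),\qquad V_h=\frac{1-H_{0,h}w_h}{w_h}-1.
\end{equation}
Thus $V_h$ is the bounded real potential for which $(H_h+1)w_h=1$. It depends on $V$ nonlocally, and we do not claim that it is nonnegative. For $\Omega=\re^d$ it vanishes when $V=0$. If $V$ is smooth on $\re^d$, then $w$ is smooth and positive, so that $V_h(z)=V(z)+O(h)$ on bounded sets.

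\begin{thm}\label{thm-main}
Let Assumptions~\ref{ass-V} and \ref{ass-phi} hold, and let $V_h$ be given by \eqref{eq-Vh}. Then $H_h\geq0$, and for $\mu\in\co\setminus[0,\infty)$,
\[
\bignorm{P_h^*(H_h-\mu)^{-1}P_h-(H-\mu)^{-1}}_{\cB(\cH)}\leq Ch,\qquad 0<h\leq1/2.
\]
The constant depends only on $d$, $\varphi$ and $\mu$. In particular, it is independent of $V$ and $\Omega$.
\end{thm}

Writing $\sigma(\cdot)$ for the spectrum and $d_{\rm H}$ for the Hausdorff distance, we deduce a uniform spectral estimate.

\begin{cor}\label{cor-spec}
Under Assumption~\ref{ass-V}, with $C$ depending only on $d$,
\[
d_{\rm H}\bigl(\sigma((H_h+1)^{-1}),\sigma((H+1)^{-1})\bigr)\leq Ch.
\]
\end{cor}

Singularities of either sign may be added, and for these the cell averages suffice. Below, $H+Z$ is the form sum.

\begin{thm}\label{thm-sing}
In the setting of Theorem~\ref{thm-main}, let $Z$ be a real measurable function on $\re^d$, let $Z_h=J_h^*Z$ and $\mu\in\co\setminus\re$, and put
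\[
r(h)=\bignorm{P_h^*(H_h+Z_h-\mu)^{-1}P_h-(H+Z-\mu)^{-1}}.
\]
\begin{enumerate}
\item If $\norm{Zu}\leq C\norm u_{H^1}$ on $H^1(\re^d)$, then $r(h)=O(h)$.
\item If $\sup_x\int_{|y-x|<1}|Z(y)|^pdy<\infty$ for some $p>\max(1,d/2)$, then $r(h)\to0$.
\end{enumerate}
Both assertions are uniform in $V$ and $\Omega$.
\end{thm}

By Hardy's inequality, (1) applies to the Coulomb Hamiltonians of atoms and molecules on $\re^{3N}$.

The next result shows that no choice of lattice operators gives a better order when $d\geq3$, or a better exponent when $d=2$. We make no such claim for $d=1$. It also shows that \eqref{eq-Vh} cannot be replaced by point values or by cell averages.

\begin{thm}\label{thm-sharp}
Let $d\geq2$ and $\Omega=\re^d$, and let Assumption~\ref{ass-phi} hold.
\begin{enumerate}
\item There are a smooth $V\geq0$ and $c>0$ such that, for all small $h$,
\[
\inf_{A\in\cB(\cH_h)}\bignorm{P_h^*AP_h-(H+1)^{-1}}\geq
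\begin{cases}ch,&d\geq3,\\ ch|\log h|^{-1/2},&d=2.\end{cases}
\]
\item There is a smooth $V\geq0$ for which $P_h^*(H_{0,h}+\tilde V_h+1)^{-1}P_h$ fails to converge in norm to $(H+1)^{-1}$, both for $\tilde V_h=V|_{h\ze^d}$ and for $\tilde V_h=J_h^*V$.
\end{enumerate}
\end{thm}

The landscape function also decides exactly when such simpler discretizations converge. Let $\Gamma=[0,1)^d$.

\begin{thm}\label{thm-iff}
Let Assumptions~\ref{ass-V} and \ref{ass-phi} hold, and let $\mu\in\co\setminus[0,\infty)$. Given any functions $\tilde V_h:h\ze^d\to[0,\infty)$, put $\tilde H_h=H_{0,h}+\tilde V_h$ and $\tilde w_h=(\tilde H_h+1)^{-1}1$. Then
\begin{equation}\label{eq-conv}
\bignorm{P_h^*(\tilde H_h-\mu)^{-1}P_h-(H-\mu)^{-1}}\to0\quad\text{as }h\to0
\end{equation}
if and only if $\sup_{x\in\re^d}\norm{J_h\tilde w_h-w}_{L^2(x+\Gamma)}\to0$.
\end{thm}

For a large class of potentials this becomes a condition on Riemann sums.

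\begin{cor}\label{cor-sample}
Let Assumption~\ref{ass-phi} hold and $\Omega=\re^d$. Let $V:\re^d\to[0,\infty)$ be a Borel function that is bounded on the unit neighborhood of $\{V\leq\lambda\}$ for each $\lambda$. Then \eqref{eq-conv} holds with $\tilde V_h=V|_{h\ze^d}$ if and only if, for each $\zeta\in C_0^\infty(\re^d)$ and each $\lambda$,
\begin{equation}\label{eq-riemann}
h^d\sum_{z\in h\ze^d}\zeta(z-x)V(z)\to\int\zeta(y-x)V(y)\,dy\quad\text{uniformly in }x\in\{V\leq\lambda\}.
\end{equation}
\end{cor}

Norm resolvent convergence in this setting was first proved by Nakamura and Tadano \cite{NT}, who used point values. They assume that $V+M$ has comparable values at points within unit distance, and that $(V+M)^{-1}$ is uniformly continuous. If the latter function is H\"older continuous of order $\alpha\leq1$, they obtain the rate $h^\beta$ for every $\beta<\alpha$. Theorem~\ref{thm-main} removes these hypotheses and improves the rate, by changing the lattice potential. Corollary~\ref{cor-sample} keeps their lattice potential and contains their convergence statement. It also covers all nonnegative locally Riemann integrable potentials that are periodic or tend to infinity, such as $e^{|x|^2}$.

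Cornean, Garde and Jensen treated Fourier multipliers with bounded H\"older potentials \cite{CGJ}, and the half-space \cite{CGJ2}. Mikami, Nakamura and Tadano \cite{MNT} treated other lattices and elliptic operators, with the hypothesis of \cite{NT} on $V$. For scattering solutions see Isozaki and Jensen \cite{IJ}. The closest result for singular potentials is due to Kameoka and Nakamura \cite[Theorem~3]{KN}. Using point values of a mollified potential, they prove convergence, without a rate, when $\hat V\in L^1+L^q$, where $q=2$ for $d\leq3$ and $1<q<d/(d-2)$ for $d\geq4$. By the Hausdorff--Young inequality, these potentials are admissible as $Z$ in Theorem~\ref{thm-sing}(2).

Several of our tools come from other subjects. The landscape function and the conjugation by it are used in the theory of localization by Filoche and Mayboroda \cite{FM} and by Arnold et al.\ \cite{ADFJM}. Describing and approximating a potential through $w$ is an idea from the theory of relaxed Dirichlet problems; see Dal Maso and Garroni \cite{DG}. Theorem~\ref{thm-iff} is a lattice counterpart of their convergence criterion, and we adapt their uniqueness argument. The example in Theorem~\ref{thm-sharp}(1) is modeled on the perforated domains of Cioranescu and Murat \cite{CM}. Our main estimate uses the theorem of Caffarelli, Jerison and Kenig \cite{CJK}, which extends the monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF}.

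Section~2 contains the proofs of the results above. Three auxiliary lemmas are postponed to the Appendix.

\section{Proof}

We smooth $w$ at a scale $s$, and show that the corresponding resolvent is a Lipschitz function of $s$, uniformly in $V$. At $s=h$ the smoothed operator is regular enough to be compared with $H_h$.

In Sections~\ref{ss-smooth}--\ref{ss-lattice} we take $\Omega=\re^d$ and $0\leq V\in L^\infty$. There, \emph{all constants depend only on $d$}. The operators to be estimated are real and symmetric, so we work with real functions. We abbreviate $J=J_h$.

We shall use the following standard facts. If $U\geq1$ is bounded, then $(H_0+U)^{-1}$ has a symmetric kernel lying between $0$ and the kernel of $(H_0+1)^{-1}$, and it inverts $H_0+U$ also on bounded functions. This follows from the Neumann series about $(H_0+\norm U_\infty)^{-1}$. In particular, $(H_0+U)^{-1}U=1$.

\subsection{Smoothing of the landscape function}\label{ss-smooth}

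Let $\nu=1+\triangle w=(V+1)w$. For $0<s\leq1/2$ we put
\[
W=(1-s)\rho_s*w+s,\qquad U=\frac{1+\triangle W}{W},\qquad R_s=(H_0+U)^{-1}.
\]
The dependence on $s$ is mostly suppressed, and a dot denotes $\pa_s$. Since $UW=(1-s)\rho_s*\nu+s$, we have
\[
s\leq W\leq1,\qquad 1\leq U\leq1+\norm V_\infty,\qquad W=R_s1,\qquad \rho_s*\nu\leq2UW.
\]
Let $\kappa=(1+\jap x)\rho$ and $\beta=\jap x^2\rho$, and let $\kappa_s,\beta_s$ be scaled like $\rho_s$. We set
\[
m=\beta_s*\nu,\qquad \Theta=|\dot W|+s|\nabla\dot W|.
\]

\begin{lem}\label{lem-W}
The following hold pointwise.
\begin{enumerate}
\item $|\nabla W|\leq W/s$, \ $|\nabla m|\leq Cm/s$, \ $U+m\leq Cs^{-2}$, \ $m\leq C\beta_s*(UW)$.
\item $\Theta\leq C(1+sm)$, \ $\Theta^2\leq C(1+UW)$, \ $\Theta^2\leq Cs^{-1}(1+sm)W$.
\item $R_s(\rho_{4s}*U)\leq C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The gradient bounds follow from $|\nabla\rho|\leq\rho$ and $|\nabla\beta|\leq C\beta$. The bound on $U$ follows from $|\triangle\rho|\leq C\rho$ and $W\geq s$. Next, $m=\int\beta+(\triangle\beta_s)*w\leq Cs^{-2}$. Finally $\beta\leq C\beta*\rho$, so $m\leq C\beta_s*\rho_s*\nu\leq C\beta_s*(UW)$.

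(2) From $\nabla\kappa=-x\rho$ we get
\begin{equation}\label{eq-rho}
\pa_s\rho_s=s\triangle\kappa_s.
\end{equation}
Hence $\dot W=1-\rho_s*w+s(1-s)\kappa_s*(\nu-1)$. As $|\nabla\kappa|\leq\kappa$, this gives $\Theta\leq C(1+s\kappa_s*\nu)$. Now $\kappa\leq2(\rho\beta)^{1/2}\leq2\beta$. This yields the first bound and, by the Cauchy--Schwarz inequality, $\Theta^2\leq C(1+s^2UWm)$. The other two bounds follow from $s^2m\leq C$, and from $s^2U\leq C$ and $W\geq s$, respectively.

(3) By \eqref{eq-rho}, $\rho_{4s}*U=U+\triangle g$ with $g=\int_0^{4s}r\,\kappa_r*U\,dr$. By (1), $0\leq g\leq C$. Therefore
\[
R_s(\rho_{4s}*U)=R_s\bigl(U(1+g)\bigr)-g\leq(1+\norm g_\infty)R_sU\leq C.\qedhere
\]
\end{proof}

\subsection{Relative boundedness}

Given $f$, we write $\psi=W^{-1}R_sf$. Since $(H_0+U)W=1$, this function solves
\begin{equation}\label{eq-psi}
-\dv(W^2\nabla\psi)+W\psi=Wf.
\end{equation}
The associated form is
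\begin{equation}\label{eq-form}
\cE(g):=\int\bigl(W^2|\nabla g|^2+Wg^2\bigr)=\int\bigl(|\nabla(Wg)|^2+UW^2g^2\bigr),\qquad g\in H^1.
\end{equation}
The argument of \cite{NT} rests on the $H$-boundedness of $V$, which is not available here. Its place is taken by a bound for $1/W$.

\begin{lem}\label{lem-rel}
For $f\in\cH$, \ $\int\bigl(W|\nabla\psi|^2+\frac12(1+UW)\psi^2\bigr)\leq2\norm f^2$.
\end{lem}

\begin{proof}
We test \eqref{eq-psi} with $\psi/W$ and integrate by parts:
\[
\int f\psi=\int\Bigl(W|\nabla\psi|^2-\tfrac12\nabla W\cdot\nabla(\psi^2)+\psi^2\Bigr)
=\int\Bigl(W|\nabla\psi|^2+\tfrac12(1+UW)\psi^2\Bigr).
\]
In particular $\norm\psi\leq2\norm f$, and so $\int f\psi\leq2\norm f^2$.
\end{proof}

Let $G$ be the kernel of $R_s$, and put
\[
\delta(x,y)=\int\Bigl|\frac{G(x,\xi)}{W(x)}-\frac{G(y,\xi)}{W(y)}\Bigr|\,d\xi.
\]

\begin{lem}\label{lem-two}
$\delta(x,y)\leq C|x-y|\,(W(x)W(y))^{-1/2}$ for all $x,y\in\re^d$.
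\end{lem}

\begin{proof}
Let $\norm f_\infty\leq1/2$, so that $|\psi|\leq1/2$. Put $c=(\psi(x)+\psi(y))/2$ and $v=W(\psi-c)=R_s(f-c)$. Then $|v|\leq1$ and $v\triangle v=Uv^2-(f-c)v\geq-|v|$. Lemma~\ref{lem-phase} gives
\[
\tfrac14W(x)W(y)(\psi(x)-\psi(y))^2=-v(x)v(y)\leq C|x-y|^2.
\]
We now take the supremum over $f$.
\end{proof}

The next lemma is the main estimate. The weight $1+sm$ in it can be as large as $1/s$.

\begin{lem}\label{lem-key}
For $f\in\cH$, \ $\int(1+sm)W|\nabla\psi|^2\leq C\norm f^2$.
\end{lem}

\begin{proof}
By density we may take $f$ bounded. By Lemma~\ref{lem-W}(1), each of $W$ and $m$ has comparable values at points within distance $2s$. Caccioppoli's inequality for \eqref{eq-psi} therefore reads
\[
\int_{B(x,s)}|\nabla\psi|^2\leq C\int_{B(x,2s)}\Bigl(\frac{|\psi(x')-\psi(x)|^2}{s^2}+\frac{s^2|f(x')-\psi(x')|^2}{W(x)^2}\Bigr)dx'.
\]
We multiply by $s^{1-d}m(x)W(x)$ and integrate in $x$. Since $s^3m/W\leq C$ and $\norm\psi\leq2\norm f$, we obtain
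\begin{equation}\label{eq-cacc}
\int smW|\nabla\psi|^2\leq\frac{C}{s^{d+1}}\iint_{|x-x'|<2s}m(x)W(x)|\psi(x')-\psi(x)|^2\,dx'dx+C\norm f^2.
\end{equation}

Let $g=R_s(f^2)$ and $|x-x'|<2s$. By the Cauchy--Schwarz inequality,
\[
|\psi(x')-\psi(x)|^2\leq\delta(x,x')\Bigl(\frac{g(x)}{W(x)}+\frac{g(x')}{W(x')}\Bigr).
\]
For \emph{every} $y\in\re^d$, Lemma~\ref{lem-two} gives
\[
\delta(x,x')\leq\delta(x,y)+\delta(y,x')\leq C\frac{s+|x-y|}{(W(x)W(y))^{1/2}}.
\]
Also $W(y)\leq e^{|x-y|/s}W(x)$, because $|\nabla W|\leq W/s$. Hence
\[
W(y)W(x)|\psi(x')-\psi(x)|^2\leq Cs\,\jap{(x-y)/s}\,e^{|x-y|/(2s)}\,(g(x)+g(x')).
\]
We multiply by $\beta_s(x-y)U(y)$ and integrate in $y$. Using $m\leq C\beta_s*(UW)$ and $\jap xe^{|x|/2}\beta(x)\leq C\rho(x/4)$, we find
\[
m(x)W(x)|\psi(x')-\psi(x)|^2\leq Cs\,(\rho_{4s}*U)(x)\,(g(x)+g(x')).
\]
The values of $\rho_{4s}*U$ at $x$ and $x'$ are comparable. So the first term on the right of \eqref{eq-cacc} is at most
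\[
C\int(\rho_{4s}*U)\,g=C\int f^2\,R_s(\rho_{4s}*U)\leq C\norm f^2,
\]
by Lemma~\ref{lem-W}(3). The remaining term $\int W|\nabla\psi|^2$ is bounded by Lemma~\ref{lem-rel}.
\end{proof}

Lemmas~\ref{lem-W}(2), \ref{lem-rel} and \ref{lem-key} together give
\begin{equation}\label{eq-Theta}
\norm{\Theta\psi}^2+\int\Theta W|\nabla\psi|^2+s\norm{\Theta\nabla\psi}^2\leq C\norm f^2.
\end{equation}

\subsection{Convergence of the smoothed Hamiltonian}

For $s>0$, the function $W$ and all its $x$-derivatives are $C^1$ in $s$ with values in $L^\infty$. Hence, for fixed $f\in\cH$, the map $s\mapsto\psi$ is $C^1$ with values in $H^2$.

\begin{lem}\label{lem-smooth}
$\norm{R_s-(H+1)^{-1}}\leq Cs$.
\end{lem}

\begin{proof}
We have $\jap{f,R_sf}=2\int Wf\psi-\cE(\psi)$, and the right side is stationary in $\psi$ by \eqref{eq-psi}. Thus
\[
\pa_s\jap{f,R_sf}=\int\dot W\bigl(2f\psi-\psi^2-2W|\nabla\psi|^2\bigr).
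\]
By \eqref{eq-Theta} this is $O(\norm f^2)$, so $\norm{R_s-R_{s'}}\leq C|s-s'|$. Since $w\geq(1+\norm V_\infty)^{-1}$, the potential $U$ at scale $s'$ tends to $V+1$ boundedly and almost everywhere as $s'\to0$. Hence $R_{s'}\to(H+1)^{-1}$ strongly, and the lemma follows.
\end{proof}

\begin{lem}\label{lem-reg}
Let $X=W\nabla\psi$ and $b=\nabla\log W$. Then
\[
\int\bigl(|\nabla X|^2+|b|^2|X|^2\bigr)\leq Cs^{-1}\norm f^2.
\]
\end{lem}

\begin{proof}
Let $\norm f=1$. We differentiate \eqref{eq-psi} in $s$ and test with $\dot\psi$:
\[
\cE(\dot\psi)=\int\dot W(f-\psi)\dot\psi-2\int W\dot W\,\nabla\psi\cdot\nabla\dot\psi.
\]
By Lemma~\ref{lem-W}(2), $W\geq s$ and \eqref{eq-form},
\[
\norm{\dot W\dot\psi}^2\leq Cs^{-1}\int(W+UW^2)\dot\psi^2\leq Cs^{-1}\cE(\dot\psi).
\]
Together with \eqref{eq-Theta}, this gives $\cE(\dot\psi)\leq Cs^{-1/2}\cE(\dot\psi)^{1/2}$. Hence $\norm{W\nabla\dot\psi}\leq Cs^{-1/2}$.

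Consider $Y=\nabla W\otimes\nabla\psi$, so that $|Y|=|b||X|$. Then
\[
\norm{\dot Y}\leq s^{-1}\norm{\Theta\nabla\psi}+s^{-1}\norm{W\nabla\dot\psi}\leq Cs^{-3/2}.
\]
At $s=1/2$ we have $\norm Y\leq2\norm X\leq C$. Integration from $s$ to $1/2$ gives $\norm Y\leq Cs^{-1/2}$. Finally,
\[
\dv X=\psi-f-\operatorname{tr}Y,\qquad \pa_iX_j-\pa_jX_i=Y_{ij}-Y_{ji},
\]
and $\norm{\nabla X}^2=\norm{\dv X}^2+\sum_{i<j}\norm{\pa_iX_j-\pa_jX_i}^2$.
\end{proof}

\subsection{Passage to the lattice}\label{ss-lattice}

Now let $s=h$, so that $w_h=J^*W$. For $\Psi\in\cH_h$ we put
\[
B\Psi=\bigl(w_h^{1/2}\Psi,\ c_1D_1\Psi,\dots,c_dD_d\Psi\bigr),\qquad c_j(z)=\bigl(w_h(z)w_h(z+he_j)\bigr)^{1/2}.
\]
We sum the identity
\[
(a'\Psi'-a\Psi)^2=aa'(\Psi'-\Psi)^2+(a'-a)(a'\Psi'^2-a\Psi^2)
\]
over the edges, with $a,a'$ the values of $w_h$ at the two ends. Since $(H_h+1)w_h=1$, the result is
\begin{equation}\label{eq-B}
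w_h(H_h+1)w_h=B^*B.
\end{equation}
As $h\leq w_h\leq1$, we have $\norm{B\Psi}\geq\norm{w_h\Psi}$, and hence $H_h\geq0$.

\begin{lem}\label{lem-lattice}
$\norm{(H_h+1)^{-1}-J^*R_hJ}_{\cB(\cH_h)}\leq Ch$.
\end{lem}

\begin{proof}
We use a trial function together with a trial flux, in the manner of Prager and Synge \cite{PS}. Let $v\in\cH_h$, $\norm v=1$, and let $\psi$, $X$, $b$ be as above with $f=Jv$. Put $p=(p_0,\dots,p_d)=BJ^*\psi$. Define $q=(q_0,\dots,q_d)$ as follows: $q_0=w_h^{-1/2}J^*(W\psi)$, and $q_j(z)$ is the mean of $WX_j/c_j(z)$ over the common face of $Q_z$ and $Q_{z+he_j}$.

Integration of \eqref{eq-psi} over the cells gives $B^*q=w_hv$. Let $\Pi$ be the orthogonal projection onto the range of $B$. By \eqref{eq-B},
\[
\jap{v,(H_h+1)^{-1}v}=\norm{\Pi q}^2=2\jap{p,q}-\norm p^2+\norm{\Pi(q-p)}^2.
\]
Since $\jap{f,R_hf}=\int Wf\psi=\cE(\psi)$, it is enough to prove
\begin{equation}\label{eq-three}
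\jap{p,q}=\int Wf\psi+O(h),\qquad \norm{p-q}^2=O(h),\qquad \norm p^2=\cE(\psi)+O(h).
\end{equation}

\emph{Step 1: the terms without derivatives.}
Poincar\'e's inequality on the cells and Lemma~\ref{lem-rel} give $\norm{W^{1/2}(\psi-JJ^*\psi)}\leq Ch$. We have
\[
\jap{p,q}=\int Wf\,JJ^*\psi,\qquad \norm{p_0}^2=\int W(JJ^*\psi)^2,
\]
and $p_0-q_0=w_h^{-1/2}J^*(W(JJ^*\psi-\psi))$. This proves the first part of \eqref{eq-three}. It also shows that $\norm{p_0-q_0}\leq Ch$ and $\norm{p_0}^2=\int W\psi^2+O(h)$.

\emph{Step 2: the difference $p_j-q_j$.}
Fix $j\geq1$ and $z$. Let $[g]$ denote the mean of $g$ over $E_z=Q_z\cup Q_{z+he_j}$. On $E_z$ we put
\[
t=\frac{x_j-z_j}{h}-\frac12\in[-1,1],\qquad \tau=2(1-|t|),\qquad \theta=\frac{c_j(z)}{W}-1.
\]
Then $[\tau]=1$, $D_jJ^*g(z)=[\tau\pa_jg]$, and $C^{-1}\leq1+\theta\leq C$. Let
\[
\alpha=[\tau X_j],\qquad \gamma^2=h^2[\,|b|^2]\leq1,\qquad \e_z^2=h^2\bigl[\,|\nabla X|^2+|b|^2|X|^2\bigr].
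\]
Lemma~\ref{lem-reg} gives
\begin{equation}\label{eq-eps}
h^d\sum_z\e_z^2\leq Ch.
\end{equation}
We also have
\begin{equation}\label{eq-poin}
[(X_j-\alpha)^2]\leq C\e_z^2,\qquad [\theta^2]\leq C\gamma^2,\qquad \gamma|\alpha|\leq C\e_z.
\end{equation}
The first two bounds are Poincar\'e inequalities; note that $c_j(z)$ lies between the means of $W$ over the two cells. The third follows from $h|b||\alpha|\leq h|b||X_j|+|X_j-\alpha|$. Consequently
\begin{equation}\label{eq-p}
p_j(z)=[\tau(1+\theta)X_j]=\alpha+\alpha[\tau\theta]+O(\gamma\e_z)=\alpha+O(\e_z).
\end{equation}
The gradient of $WX_j/c_j(z)=X_j/(1+\theta)$ is bounded by $C(|\nabla X|+|b||X|)$. The trace inequality and \eqref{eq-poin} therefore give
\[
q_j(z)=[X_j/(1+\theta)]+O(\e_z)=\alpha+O(\e_z).
\]
By \eqref{eq-eps}, the second part of \eqref{eq-three} follows.

\emph{Step 3: the norm of $p_j$.}
By \eqref{eq-poin} and \eqref{eq-p},
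\[
p_j(z)^2=[\tau X_j^2]+2\alpha^2[\tau\theta]+O(\e_z^2).
\]
We expand $\log W$ about the mean of $W$ on each of the two cells. The linear terms have mean zero, so $\log c_j(z)=[\log W]+O(\gamma^2)$. Since $\theta=\log c_j(z)-\log W+O(\theta^2)$, we get
\[
[\tau\theta]=[(1-\tau)\log W]+O(\gamma^2)=h[\omega b_j]+O(\gamma^2),\qquad \omega=t(1-|t|).
\]
Here we integrated by parts, using $1-\tau=-h\pa_j\omega$ and $\omega=0$ at $t=\pm1$. By \eqref{eq-poin} and the Cauchy--Schwarz inequality, $h[\,|b|\,|X_j^2-\alpha^2|\,]\leq C\e_z^2$. Hence
\[
p_j(z)^2=[\tau X_j^2]+2h[\omega b_jX_j^2]+O(\e_z^2).
\]
Almost every $x$ lies in exactly two of the sets $E_z$, with parameters $t\in(0,1)$ and $t-1$. The two values of $\tau/2$ add up to $1$, and the two values of $\omega$ add up to $0$. Summation over $z$ thus gives $\norm{p_j}^2=\norm{X_j}^2+O(h)$. This proves the last part of \eqref{eq-three}.
\end{proof}

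The following bound is needed only for Theorem~\ref{thm-sing}.

\begin{lem}\label{lem-H1}
$H_{0,h}\leq C(H_h+1)$.
\end{lem}

\begin{proof}
By \eqref{eq-B}, we must bound $D_j(w_h\Psi)=w_h(\cdot+he_j)D_j\Psi+\Psi D_jw_h$ in norm by $C\norm{B\Psi}$. This is clear for the first term. For the second, let $g$ be the multilinear interpolation of $\Psi$. On $E_z$,
\[
|\nabla g|+h^{-1}|g-\Psi(z)|\leq C\sum_i\sum_{|z'-z|\leq Ch}|D_i\Psi(z')|.
\]
Since $|\nabla W|\leq W/h$, it follows that
\[
\cE(g)+\sum_z\int_{E_z}|\nabla W|^2|g-\Psi(z)|^2\leq C\norm{B\Psi}^2.
\]
By \eqref{eq-form}, $\norm{g\nabla W}\leq\norm{\nabla(Wg)}+\norm{W\nabla g}\leq2\cE(g)^{1/2}$. As $|D_jw_h(z)|^2\leq C[\,|\nabla W|^2]$, we conclude that $\norm{\Psi D_jw_h}\leq C\norm{B\Psi}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

Let first $\mu=-1$. For $\Omega=\re^d$ and bounded $V$, Lemmas~\ref{lem-smooth} and \ref{lem-lattice} give
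\[
\norm{(H_h+1)^{-1}-J^*(H+1)^{-1}J}\leq Ch,
\]
and Lemma~\ref{lem-id} turns this into the required estimate.

In the general case we use the bounded potentials $V^{(n)}$ of Lemma~\ref{lem-approx}. For fixed $h$, their lattice potentials \eqref{eq-Vh} converge to $V_h$ pointwise and boundedly. So the lattice operators and their resolvents converge strongly. The estimate, the inequality $H_h\geq0$ and Lemma~\ref{lem-H1} all pass to the limit.

For general $\mu$, let $F(t)=t/(1-(1+\mu)t)$, whose denominator has no zero in $[0,1]$. It sends $S=P_h^*(H_h+1)^{-1}P_h$ and $T=(H+1)^{-1}$ to the two operators in the theorem, and
\begin{equation}\label{eq-mu}
F(S)-F(T)=(1-(1+\mu)S)^{-1}(S-T)(1-(1+\mu)T)^{-1}.
\end{equation}
Since $0\leq S,T\leq1$, the outer factors and their inverses are bounded in terms of $\mu$ alone. \qed

\begin{proof}[Proof of Corollary~\ref{cor-spec}]
For bounded self-adjoint operators, $d_{\rm H}(\sigma(S),\sigma(T))\leq\norm{S-T}$. Here $\sigma(S)=\sigma((H_h+1)^{-1})\cup\{0\}$. The off-diagonal entries of $H_h$ show that $\norm{H_h}\geq h^{-2}$, so $0$ is within $h^2$ of $\sigma((H_h+1)^{-1})$.
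\end{proof}

\subsection{Proof of Theorem~\ref{thm-sing}}

Suppose that $F\geq0$ and $\int F|u|^2\leq\Lambda\norm u_{H^1}^2$ on $H^1$. The multilinear interpolation of $|v|$ dominates $2^{-d}|Jv|$. Using it as $u$, we get from Lemma~\ref{lem-H1}
\begin{equation}\label{eq-transfer}
\int F|Jv|^2\leq C\Lambda\jap{v,(H_h+1)v},\qquad v\in\cH_h.
\end{equation}

(1) As an operator, $Z_h=J^*ZJ$. Put
\begin{align*}
S&=(H-\mu)^{-1},& S_h&=J(H_h-\mu)^{-1}J^*,\\
T&=(H+Z-\mu)^{-1},& T_h&=J(H_h+Z_h-\mu)^{-1}J^*.
\end{align*}
By the hypothesis and \eqref{eq-transfer} with $F=Z^2$, the operators $Z(H+1)^{-1/2}$ and $ZJ(H_h+1)^{-1/2}$ are uniformly bounded. So both perturbations have relative bound zero, uniformly. It follows that $T,T^*:\cH\to H^1$ and $ZT$, $ZT_h^*$ are uniformly bounded. The resolvent equations $T=S(1-ZT)$ and $T_h=(1-T_hZ)S_h$ give
\[
T_h-T=(1-T_hZ)(S_h-S)(1-ZT).
\]
This is $O(h)$ by Theorem~\ref{thm-main} and Lemma~\ref{lem-id}. The same lemma then gives $r(h)=O(h)$.

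(2) Let $Z^{(n)}=Z1_{\{|Z|\leq n\}}$ and $\max(1,d/2)<p'<p$. Then $Z^{(n)}\to Z$ in $L^{p'}(x+\Gamma)$, uniformly in $x$. By Sobolev's inequality, $F=|Z-Z^{(n)}|$ satisfies the condition above with $\Lambda=\Lambda_n\to0$. Hence $Z$ and $Z_h$ have form bound zero, uniformly. Moreover, replacing $Z$ by $Z^{(n)}$ changes both resolvents by $O(\Lambda_n)$, uniformly in $h$, by \eqref{eq-transfer}. We apply (1) to $Z^{(n)}$, and let $h\to0$ and then $n\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm-sharp}}

(1) For an integer $K\geq4$ define $N=N_K>0$ by $N^2=\sum_{0<|k|_\infty<K}|k|^{-2}$, where $k\in\ze^d$. Then $N^2$ is comparable to $K^{d-2}$ if $d\geq3$, and to $\log K$ if $d=2$. Let
\[
g=\sum_{|k|_\infty<K}g_ke^{2\pi iNk\cdot x},\qquad g_k=\frac{\prod_j(1-|k_j|/K)}{4(1+4\pi^2N^2|k|^2)}.
\]
The function $4(H_0+1)g$ is a product of Fej\'er kernels, and so it is nonnegative. Hence $0\leq g\leq\sum g_k\leq1/2$. The potential $V^{(K)}=((H_0+1)g)/(1-g)$ is smooth and nonnegative, and its landscape function is $1-g$. We choose a smooth $V\geq0$ that equals $V^{(K)}(\cdot-4Ke_1)$ on $B(4Ke_1,1)$ for every $K$.

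Fix a real $\chi\in C_0^\infty(B(0,1))$ with $\hat\chi\geq0$ and $\hat\chi(0)>0$. Let $u$ be the translate of $(1-g)\chi$ by $4Ke_1$. Then $f=(H+1)u$ is a translate of
\[
\chi+2\nabla g\cdot\nabla\chi-(1-g)\triangle\chi.
\]
By \eqref{eq-gradw}, $\norm f\leq C$ independently of $K$.

Given a small $h$, take the least $K$ with $KN_K\geq8/h$. Then $KN\leq C/h$. Functions in the range of $P_h^*$ have Fourier support in $\Sigma=[-1/h,1/h]^d$. Hence, for every $A$,
\[
\norm{P_h^*AP_hf-u}\geq\Bigl\|\sum_kg_k\hat\chi(\cdot-Nk)\Bigr\|_{L^2(\Sigma^c)}-\norm{\hat\chi}_{L^2(\Sigma^c)}.
\]
The last term is $O(h^2)$. There are at least $cK^d$ indices with $K/4\leq k_j\leq K/2$ for all $j$. For these, $g_k\geq ch^2$ and $B(Nk,1)\subset\Sigma^c$. All terms of the sum are nonnegative, so its squared norm is at least $cK^dh^4\geq ch^2K^{d-2}/N^2$. This proves (1).

(2) Let $x_1,x_2,\dots$ enumerate the locally finite set $\bigcup_{l\geq1}(2^{-l}\ze^d\setminus B(0,l))$. Points have zero capacity when $d\geq2$. So there are $\zeta_k\in C_0^\infty(B(x_k,1/k))$ with disjoint supports such that $\zeta_k=1$ near $x_k$ and $\norm{\zeta_k}_{H^1}\leq2^{-k}$. Let $V=\sum V^{(k)}$, where $V^{(k)}\geq0$ is smooth and supported in $\{\zeta_k=1\}$, with $V^{(k)}(x_k)\geq k$ and $\int V^{(k)}\geq k$.

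For $h=2^{-l}$ both lattice potentials tend to infinity with $|z|$, so the lattice resolvents are compact. On the other hand, the functions $(1-\sum\zeta_k)\chi(\cdot-ne_1)$, $n\geq1$, are bounded in the form norm of $H$, and they tend to zero weakly but not in $\cH$. Thus $(H+1)^{-1}$ is not compact, and it is not a norm limit of compact operators. \qed

\subsection{Proof of Theorem~\ref{thm-iff}}

By \eqref{eq-mu} and Lemma~\ref{lem-id}, \eqref{eq-conv} is equivalent to $\norm{T_h}\to0$, where now
\[
T_h=J(\tilde H_h+1)^{-1}J^*-(H+1)^{-1}.
\]
For $n\in\ze^d$ let $t_h(n)=\sup_x\norm{1_{x+\Gamma}T_h1_{x+n+\Gamma}}$. Both resolvents are dominated by the free ones, whose exponential decay is uniform in $h$. Hence $t_h(n)\leq Ce^{-c|n|}$. Also
\[
\norm{T_h}\leq\sum_nt_h(n),\qquad \sup_x\norm{J\tilde w_h-w}_{L^2(x+\Gamma)}\leq\sum_nt_h(n).
\]
By dominated convergence, the condition in the theorem is necessary. For sufficiency we need only show that $t_h(n)\to0$ for each $n$.

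Take any $h_k\to0$ and $x_k\in\re^d$. We translate all objects, including the lattice, by $-x_k$, and label them by $k$. We must show that $S_k=1_OT_k1_O$ tends to zero in norm for each ball $O$. We may pass to subsequences freely.

We use the discrete form of Rellich's theorem: if $Jv_k$ and all $JD_jv_k$ are bounded in $L^2_\loc$, then along a subsequence $Jv_k\to v$ strongly and $JD_jv_k\to\pa_jv$ weakly in $L^2_\loc$. Together with the usual form, it shows that $(S_kf_k)$ is precompact for each bounded sequence $(f_k)$ in $\cH$. If $S_k\to0$ strongly, then $S_kf_k\to0$ weakly by self-adjointness, and hence in norm. It therefore suffices to prove that $T_kf\to0$ in $L^2_\loc$ for each real, compactly supported $f$ with $|f|\leq1$.

Let $u_k$ and $\tilde u_k$ be the images of $f$ and $J^*f$ under the translated continuum and lattice resolvents. Then $|u_k|\leq w_k$ and $|\tilde u_k|\leq\tilde w_k$, where $w_k=w(\cdot+x_k)$. The norms of $u_k$, $\nabla u_k$, $\tilde u_k$ and $D_j\tilde u_k$ are at most $\norm f$. The gradients of $w_k$ are bounded in $L^2_\loc$ by \eqref{eq-gradw}. So are the differences of $\tilde w_k$, as one sees by summing
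\[
\sum_j\bigl(|D_j\tilde w_k|^2+|D_j^*\tilde w_k|^2\bigr)=2\tilde w_kH_{0,h_k}\tilde w_k-H_{0,h_k}(\tilde w_k^2)\leq2-H_{0,h_k}(\tilde w_k^2)
\]
against a smooth cutoff. We may thus assume that $u_k\to u$ and $J\tilde u_k\to\tilde u$ in $L^2_\loc$. By the hypothesis, we may also assume that $w_k$ and $J\tilde w_k$ have a common limit $w_\infty$. This limit satisfies \eqref{eq-gradw}.

The potential does not occur in the identity \eqref{eq-wronsk}, nor in its lattice version
\[
\sum_jD_j^*(\tilde w_kD_j\tilde u_k-\tilde u_kD_j\tilde w_k)+\tilde u_k=\tilde w_kJ^*f.
\]
Each product in these identities has a strongly and a weakly convergent factor, so we may pass to the limit. For $v=u-\tilde u\in H^1$ we obtain
\[
\dv F=v,\qquad F=w_\infty\nabla v-v\nabla w_\infty,\qquad |v|\leq2w_\infty.
\]
By \eqref{eq-gradw}, $F\in L^2$, and $g=v/(w_\infty+\e)\in H^1$ for $\e>0$. We have $F=(w_\infty+\e)^2\nabla g-\e\nabla v$. Testing with $g$ gives
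\[
\int\frac{v^2}{w_\infty+\e}=\int\bigl(\e\nabla v\cdot\nabla g-(w_\infty+\e)^2|\nabla g|^2\bigr)\leq\frac14\int\frac{\e^2|\nabla v|^2}{(w_\infty+\e)^2}.
\]
The right side tends to zero with $\e$, because $\nabla v=0$ almost everywhere on $\{w_\infty=0\}\subset\{v=0\}$. Hence $v=0$. \qed

\begin{proof}[Proof of Corollary~\ref{cor-sample}]
By iteration, $V$ is bounded on the $r$-neighborhood of each sublevel set, for every $r$. Take $h_k\to0$ and $x_k$, and translate as above. Along a subsequence, $w_k\to w_\infty$ and $J\tilde w_k\to\tilde w_\infty$ in $L^2_\loc$, and $V(x_k)$ either tends to infinity or is bounded. By Theorem~\ref{thm-iff}, \eqref{eq-conv} holds exactly when $w_\infty=\tilde w_\infty$ for all such sequences.

If $V(x_k)\to\infty$, then $V_k=V(\cdot+x_k)\to\infty$ locally uniformly. Testing the equation for $w_k$ with $0\leq\zeta\in C_0^\infty$ shows that $\int\zeta V_kw_k$ is bounded, and similarly on the lattice. So $w_\infty=\tilde w_\infty=0$.

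If $V(x_k)$ is bounded, then $V_k$ and $J\tilde V_k$ are uniformly bounded on each ball. We may assume that they converge weakly in $L^2_\loc$, to $V_\infty$ and $\tilde V_\infty$. Condition \eqref{eq-riemann} says exactly that $V_\infty=\tilde V_\infty$ for all such sequences. In the limit,
\[
(H_0+V_\infty+1)w_\infty=1=(H_0+\tilde V_\infty+1)\tilde w_\infty.
\]
If $V_\infty=\tilde V_\infty$, Kato's inequality gives $(H_0+1)|w_\infty-\tilde w_\infty|\leq0$. Both functions are bounded, so they coincide. Conversely, if they coincide, then $(V_\infty-\tilde V_\infty)w_\infty=0$. Since $w_\infty\in H^2_\loc$, its Laplacian vanishes almost everywhere on its zero set. The equation then forces $w_\infty>0$ almost everywhere, and so $V_\infty=\tilde V_\infty$.
\end{proof}

\appendix
\section{Appendix}

The first lemma depends on the following result of Caffarelli, Jerison and Kenig \cite[Theorem~1.3]{CJK}. Write $B_r=B(0,r)$. Let $v_\pm\geq0$ be continuous on $B_1$, with $v_+v_-=0$ and $\triangle v_\pm\geq-1$ in the sense of distributions. Put $I_\pm(r)=\int_{B_r}|\nabla v_\pm|^2|x|^{2-d}dx$. Then
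\begin{equation}\label{eq-CJK}
I_+(r)I_-(r)\leq C_d\,r^4\bigl(1+I_+(1)+I_-(1)\bigr)^2,\qquad 0<r\leq1.
\end{equation}

\begin{lem}\label{lem-phase}
Let $v$ be real and belong to $W^{2,p}_\loc(\re^d)$ for all $p<\infty$. If $|v|\leq1$ and $v\triangle v\geq-|v|$, then $-v(x)v(y)\leq C_d|x-y|^2$ for all $x,y$.
\end{lem}

\begin{proof}
By adding dummy variables we may assume $d\geq3$. We may also assume that $v(x)>0>v(y)$, and that the origin is a zero of $v$ on the segment from $x$ to $y$. By Kato's inequality, $v_\pm=\max(\pm v,0)$ satisfy $\triangle v_\pm\geq-1$. Integrating $2|\nabla v|^2\leq\triangle(v^2)+2$ against a cutoff of the Newtonian kernel gives $I_\pm(1)\leq C$. Hence $I_+(r)I_-(r)\leq Cr^4$ by \eqref{eq-CJK}.

Let $M_\pm(r)=\sup_{B_r}v_\pm\leq1$ and $M=M_+M_-$. Let $a_\pm(r)$ be the mean of $v_\pm$ over $B_r$. For $r\leq1$ the mean value inequality gives
\[
M_\pm(r/2)\leq2^da_\pm(r)+r^2.
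\]
Suppose that, for one sign, the set $\{v_\pm>0\}$ fills at most the fraction $2^{-d-3}$ of $B_r$. For that sign $M_\pm(r/2)\leq M_\pm(r)/8+r^2$, and so $M(r/2)\leq M(r)/8+r^2$.

Otherwise each of $v_\pm$ vanishes on at least that fraction of $B_r$. Poincar\'e's inequality then gives
\[
a_\pm(r)^2\leq Cr^{2-d}\int_{B_r}|\nabla v_\pm|^2\leq CI_\pm(r),
\]
and so $M(r/2)\leq Cr^2$.

In both cases $M(r/2)\leq M(r)/8+Cr^2$. Iteration yields $M(r)\leq Cr^2$ for $r\leq1$, and this bound is trivial for $r>1$. We take $r=|x-y|$.
\end{proof}

\begin{lem}\label{lem-id}
Let $T$ and $T^*$ map $\cH$ to $H^1$ with norms at most $\Lambda$. For any $A\in\cB(\cH_h)$, the three numbers
\[
\norm{P_h^*AP_h-T},\qquad \norm{JAJ^*-T},\qquad \norm{A-J^*TJ}
\]
differ by at most $C\Lambda h$, where $C$ depends only on $d$ and $\varphi$.
\end{lem}

\begin{proof}
By Assumption~\ref{ass-phi}, $\hat\varphi$ vanishes on $\ze^d\setminus\{0\}$ and $|\hat\varphi(0)|=1$. A constant phase in $\varphi$ does not affect $P_h^*AP_h$, so we take $\hat\varphi(0)=1$. Poisson's formula then gives $\sum_n\varphi(x-n)=1$. Let $L=P_h^*J^*$ or $L=JJ^*$. In both cases
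\[
|Lu(x)-u(x)|\leq Ch^{-d}\int\jap{y/h}^{-d-2}|u(x+y)-u(x)|\,dy.
\]
Hence $\norm{Lu-u}\leq Ch\norm{\nabla u}$. Since $\norm L\leq1$, it follows that $\norm{LTL^*-T}\leq C\Lambda h$. The claim follows because $P_h^*$ and $J$ are isometries.
\end{proof}

\begin{lem}\label{lem-approx}
Under Assumption~\ref{ass-V} there are bounded $V^{(n)}\geq0$ on $\re^d$ such that $(H_0+V^{(n)}+1)^{-1}\to(H+1)^{-1}$ strongly. Their landscape functions converge to $w$ in $L^2_\loc$. Moreover, $w\in H^1_\loc$ and
\begin{equation}\label{eq-gradw}
\int|\zeta|^2|\nabla w|^2\leq C\norm\zeta_{H^1}^2,\qquad \zeta\in H^1(\re^d),
\end{equation}
with an absolute constant. For $f\in\cH$ and $u=(H+1)^{-1}f$ we have, in the sense of distributions on $\re^d$,
\begin{equation}\label{eq-wronsk}
-\dv(w\nabla u-u\nabla w)+u=wf.
\end{equation}
\end{lem}

\begin{proof}
We use the monotone convergence theorems for closed nonnegative forms, not necessarily densely defined \cite{S}. An increasing sequence converges in the strong resolvent sense to its pointwise limit. A decreasing sequence with closable limit converges to the closure of that limit.

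Exhaust $\Omega$ by increasing open sets $\Omega_k\Subset\Omega$. Consider the potential equal to $\min(V,n)$ on $\Omega_k$ and to $n$ elsewhere. As $n\to\infty$, the forms increase to $\int(|\nabla u|^2+V|u|^2)$, defined on those $u\in H^1$ that vanish almost everywhere off $\Omega_k$ and satisfy $\int V|u|^2<\infty$. These limit forms decrease in $k$. By truncation and mollification, $C_0^\infty(\Omega)$ is form dense in the union of their domains. A diagonal choice now gives $V^{(n)}$.

All the resolvents are positivity preserving and dominated by $(H_0+1)^{-1}$. So the contribution of $\{|x|\geq r\}$ to the landscape functions tends to zero locally as $r\to\infty$, uniformly in $n$. This gives their convergence in $L^2_\loc$.

For bounded potentials on $\re^d$, \eqref{eq-wronsk} is a direct computation. Testing $-\triangle w\leq1$ with $|\zeta|^2w$, $\zeta\in C_0^\infty$, and using $0\leq w\leq1$ gives \eqref{eq-gradw}, which extends to $H^1$ by Fatou's lemma. Both statements pass to the limit, since the functions converge strongly and their gradients weakly in $L^2_\loc$.
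\end{proof}

\end{document}
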